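\documentclass[1p]{elsarticle}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathfrak I}
\newcommand{\T}{\mathcal T}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}
\title{A sharp criterion for the existence of monotone wavefronts in the nonlocal food-limited model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the existence of monotone wavefronts in the food-limited model with spatio-temporal nonlocal reaction. It covers all admissible kernels, all speeds and all values of the parameter $\gamma>0$. Firstly, we show that these fronts exist exactly when $\gamma$ is not less than a finite threshold, which has two dual variational descriptions. Secondly, we estimate the threshold explicitly from both sides and extend the range where it is linearly determined. Finally, we obtain criteria in closed form. For the nonlocal model with a discrete delay $\tau$, monotone fronts exist for all speeds $c\geq2$ if and only if $\tau\leq(1+\gamma)/e$ when $\gamma\leq e-1$, and if and only if $\tau\leq\ln(1+\gamma)$ when $\gamma\geq e-1$.
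\end{abstract}
\end{frontmatter}

\section{Introduction}

This paper deals with the food-limited (FL) equation \cite{GG,GC,OW,Sm,TPT,WL}
\begin{equation}\label{i1}
\partial_tu=\partial_{xx}u+u\,G_\gamma(K*u),\qquad G_\gamma(v)=\frac{1-v}{1+\gamma v},\quad \gamma>0,\quad x\in\R .
\end{equation}
Here $K$ is a probability measure on $\R_+\times\R$ and $(K*u)(t,x)=\int u(t-s,x-y)K(ds,dy)$. Let $N_c$ be the image of $K$ under the map $(s,y)\mapsto cs+y$, and put
$$
\I_c(\lambda)=\int_\R e^{-\lambda v}N_c(dv)\in(0,+\infty].
$$
We keep the hypotheses of \cite{TPT}: for $c>0$, the function $\I_c(\lambda)$ is finite on an interval $(-\lambda_0(c),\lambda_1(c))\ni0$, is continuous in $(c,\lambda)$ there, and tends to $+\infty$ as $\lambda\downarrow-\lambda_0(c)$. The usual examples are the local and the nonlocal delay kernels
\begin{equation}\label{K}
K=\delta(y)g(s),\qquad K=\frac{e^{-y^2/4s}}{\sqrt{4\pi s}}\,g(s),
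\end{equation}
where $g$ is a probability distribution on $\R_+$. With $\hat g(w)=\int e^{ws}g(ds)$, they give $\I_c(\lambda)=\hat g(-c\lambda)$ and $\I_c(\lambda)=\hat g(\lambda^2-c\lambda)$, respectively.

A monotone wavefront with speed $c$ is a solution $u=\phi(x+ct)$ whose profile is positive, nondecreasing and satisfies
\begin{equation}\label{f1}
\phi''-c\phi'+\phi\,G_\gamma(N_c*\phi)=0,\qquad \phi(-\infty)=0,\quad\phi(+\infty)=1 .
\end{equation}
For $c\geq2$, let $z_1\leq z_2$ be the roots of $z^2-cz+1=0$. The characteristic function at the equilibrium $1$ is $\chi_+(z)=z^2-cz-\I_c(z)/(1+\gamma)$. Thus $\chi_+(-\mu)=0$ with $\mu>0$ means that
$$
\Lambda(\mu):=\frac{\I_c(-\mu)}{\mu^2+c\mu}=1+\gamma .
$$
The function $\ln\Lambda$ is strictly convex on $(0,\lambda_0(c))$ and tends to $+\infty$ at both ends. Let $\mu_*$ be its minimum point and put $\gamma_L(c)=\Lambda(\mu_*)-1$. Then $\chi_+$ has negative zeros if and only if $\gamma\geq\gamma_L(c)$. We call this inequality the \emph{linear condition}. The zeros are $-\mu_1,-\mu_2$, where $\mu_1\leq\mu_*\leq\mu_2$, with strict inequalities if $\gamma>\gamma_L(c)$.

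For $\gamma=0$ and $c\geq2$, the linear condition is equivalent to the existence of a monotone front \cite{FZ,GT}. For $\gamma>0$, the early results \cite{GG,GC,OW,WL} required a small delay or a large speed. Explicit conditions are due to E.~Trofimchuk, Pinto and S.~Trofimchuk. In our notation, Theorems 2, 7 and Lemmas 11--13 of \cite{TPT} (numbered as in the arXiv version) give the following.

\begin{proposition}\label{PRO}
{\rm(a)} If (\ref{i1}) has a monotone wavefront $\phi$ with speed $c$, then $c\geq2$ and $\gamma\geq\gamma_L(c)$. This front is unique, up to translation, among the monotone ones, and $\phi'>0$. Moreover, $\phi(t)=O(|t|^je^{z_1t})$ as $t\to-\infty$, where $j=0$ if $c>2$ and $j=1$ if $c=2$. The limit
$$r(\phi)=-\lim_{t\to+\infty}t^{-1}\ln(1-\phi(t))$$
exists and equals $\mu_1$ or $\mu_2$.

{\rm(b)} If $c\geq2$, $\gamma\geq\gamma_L(c)$ and $\gamma(\mu_1^2+c\mu_1)\leq1$, then such a wavefront exists.
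\end{proposition}

The gap between (a) and (b) is wide. Indeed, (b) implies $\I_c(-\mu_1)\leq1+c\mu_1+\mu_1^2<e^{c\mu_1}$. By Jensen's inequality, it therefore never applies to the kernels (\ref{K}) with mean delay $\tau\geq1$, however large $\gamma$ is. On the other hand, the linear condition alone is not sufficient. Has\'ik, Kopfov\'a, N\'ab\v{e}lkov\'a and S.~Trofimchuk \cite{HKNT} found non-monotone non-oscillating fronts for sufficiently large speeds, both for the weak generic kernel with $\gamma>7.29\dots$ and for the local model with a discrete delay. In the second case they also proved that the wave with a given speed is unique. Both \cite{TPT} and \cite{HKNT} express doubts that a sharp criterion can be written in terms of the coefficients.

Our first result closes the gap. Let $\mathcal P$ be the set of increasing functions $\psi:\R\to(0,1)$ with locally Lipschitz derivative such that $\psi(-\infty)=0$, $\psi(+\infty)=1$ and $b[\psi]:=(c\psi'-\psi'')/\psi>0$ a.e. Define
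$$
Q[\psi]=\frac{1-b[\psi]}{b[\psi]}\cdot\frac{1-N_c*\psi}{N_c*\psi},\qquad
1+\gamma_*(c)=\inf_{\psi\in\mathcal P}\ \operatorname*{ess\,sup}_{t\in\R}Q[\psi](t).
$$

\begin{thm}\label{T1}
Let $c\geq2$. Then $\gamma_*(c)$ is finite, and for every $\gamma>0$ the following statements are equivalent:
\begin{enumerate}
\item[\rm(i)] equation (\ref{i1}) has a monotone wavefront $\phi$ with speed $c$;
\item[\rm(ii)] $\gamma\geq\gamma_*(c)$;
\item[\rm(iii)] $\gamma\geq\gamma_L(c)$, and $\operatorname{ess\,inf}Q[\psi]\leq1+\gamma$ for each $\psi\in\mathcal P$ such that $1-\psi(t)=O(e^{-\mu_*t})$ as $t\to+\infty$.
\end{enumerate}
Moreover, $r(\phi)=\mu_1$ if $\gamma>\gamma_*(c)$, and $r(\phi)=\mu_2$ if $\gamma=\gamma_*(c)$.
\end{thm}

The next two theorems make the criterion explicit. The first of them holds for all kernels.

\begin{thm}\label{T2}
Let $c\geq2$ and $\gamma>0$.

{\rm(A)} A monotone wavefront with speed $c$ exists if $\Lambda(\mu)\leq1+\gamma$ for some $\mu>0$ satisfying either $\mu\geq z_1$ or $(1-\gamma)(c+\mu)^2\geq2$.

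{\rm(B)} If such a wavefront exists and $\mu_*\leq\lambda\leq z_1$, then
\begin{equation}\label{nec}
(1+\gamma)\,\I_c(\lambda)\geq\frac{1-z_1\lambda}{c\lambda}.
\end{equation}
For $\lambda=z_1$, the right-hand side equals $\sqrt{1-4/c^2}$.

{\rm(C)} If $\mu_*\geq z_1$ or $\gamma\leq(7+\sqrt{17})/16=0.695\dots$, then such a wavefront exists if and only if $\gamma\geq\gamma_L(c)$.
\end{thm}

For the second kernel in (\ref{K}), the number $1+\gamma_L=\min_{w>0}\hat g(w)/w$ does not depend on $c$, and more can be said.

\begin{thm}\label{T3}
Let $K$ be the second kernel in (\ref{K}), and let $\hat g(w)\leq(1+\gamma)w$ for some $w>0$. Then (\ref{i1}) has a monotone wavefront with each speed $c\geq2$ in any of the following cases:
\begin{enumerate}
\item[\rm(a)] $\gamma\leq1$;
\item[\rm(b)] $w\geq1$;
\item[\rm(c)] $g(s)=(n/\tau)^ns^{n-1}e^{-ns/\tau}/(n-1)!$ for some integer $n\geq1$, and $w\geq n/(n+\tau)$.
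\end{enumerate}
\end{thm}

For discrete delays we obtain criteria in closed form. Set
$$
\tau_*(\gamma)=\begin{cases}(1+\gamma)/e,&0<\gamma\leq e-1,\\ \ln(1+\gamma),&\gamma\geq e-1.\end{cases}
$$

\begin{corollary}\label{C1}
Take the second kernel in (\ref{K}) with $g=\delta(s-\tau)$, as in \cite{OW}. Monotone wavefronts exist for all speeds $c\geq2$ if and only if $\tau\leq\tau_*(\gamma)$. If $\gamma\leq e-1$, this inequality is also necessary and sufficient for each single speed $c\geq2$. If $\tau\geq1$, then
\begin{equation}\label{two}
\sqrt{1-4/c^2}\;e^\tau\leq1+\gamma_*(c)\leq e^\tau .
\end{equation}
In particular, the linear condition $\tau\leq(1+\gamma)/e$ guarantees monotone fronts for all $c\geq2$ exactly when $\gamma\leq e-1$.
\end{corollary}

\begin{corollary}\label{C2}
Take the first kernel in (\ref{K}) with $g=\delta(s-\tau)$, as in \cite{GG}.

{\rm(a)} Monotone wavefronts exist for all large $c$ if $\tau<\tau_*(\gamma)$. They do not exist for large $c$ if $\tau>\tau_*(\gamma)$. If $\tau\geq1$, then for every $c\geq2$, with $m_1=cz_1\in(1,2]$,
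\begin{equation}\label{twol}
\frac{2-m_1}{m_1}\,e^{m_1\tau}\leq1+\gamma_*(c)\leq\frac{e^{m_1\tau}}{2m_1-1}.
\end{equation}

{\rm(b)} If $\gamma\leq2$, they exist for all $c\geq2$ if and only if $\tau\leq\tau_*(\gamma)$.

{\rm(c)} If $\tau\geq4$, they exist for at least one speed if and only if $\tau<\ln(1+\gamma)$.
\end{corollary}

The ratio of the bounds in (\ref{twol}) is $1+O(c^{-4})$, uniformly in $\tau$. For comparison, Proposition \ref{PRO} gives fronts of all speeds in these two models for $\tau\leq\gamma\ln(1+1/\gamma)<1$. The value $\ln(1+\gamma)$ has a simple origin: if $e^\tau=1+\gamma$, then $u(t)=1/(1+e^{-t})$ solves $u'(t)=u(t)G_\gamma(u(t-\tau))$. Exact solutions also occur in delayed traffic models, cf.\ \cite{MK}.

\begin{example}\label{ex}
{\rm For the kernels in Theorem \ref{T3}(c), $\hat g(w)=(1-w\tau/n)^{-n}$. The minimum of $\hat g(w)/w$ equals $\tau(1+1/n)^{n+1}$. It is attained at $w=n/((n+1)\tau)$, and this number is at least $n/(n+\tau)$ if $\tau\leq1$. So the linear condition is an exact criterion for each $c\geq2$ whenever $\tau\leq1$, and hence whenever
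$$1+\gamma\leq(1+1/n)^{n+1}.$$
This means $\gamma\leq3$ for the weak generic kernel ($n=1$) and $\gamma\leq19/8$ for the strong one ($n=2$). The ranges in \cite{TPT} are $\gamma\leq1$ and $\gamma\leq4/5$. For $\tau\geq1$ we have $\mu_*^2+c\mu_*<1$, so that $\mu_*<z_1$. Taking $\lambda=z_1$ in (\ref{nec}) and $w=n/(n+\tau)$ in Theorem \ref{T3}, we get
$$
\sqrt{1-4/c^2}\,(1+\tau/n)^n\leq1+\gamma_*(c)\leq(1+\tau/n)^{n+1}.
$$}
\end{example}

Two questions remain open. We have no closed formula for $\gamma_*(c)$ at a fixed finite speed when $\gamma_*(c)>\gamma_L(c)$. Also, consider the largest $\gamma^\circ$ such that, for $\gamma\leq\gamma^\circ$, the linear condition suffices for all $c\geq2$ and all kernels of the second type in (\ref{K}). Our results give $1\leq\gamma^\circ\leq e-1$. We expect that $\gamma^\circ=e-1$, but we prove sufficiency up to $e-1$ only for the distributions in Corollary \ref{C1} and Example \ref{ex}. The constant in Theorem \ref{T2}(C) is not claimed to be optimal.

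Several of our tools are known. The formula for $\gamma_*$ is modelled on the Hadeler--Rothe formula for the minimal speed \cite{HR}. The fast decay at the threshold is an analogue of the fast decay of pushed fronts, cf.\ \cite{TPT13}; here it occurs at the positive equilibrium. The analogy with pushed fronts was already pointed out in \cite{HKNT,TPT}. We use monotone iterations and an exponential tail for test functions as in \cite{FZ,GT,TPT,wz}, the sliding method \cite{BN} as in \cite{TPT}, and a recursion with an obstacle in the spirit of \cite{W}. We iterate the per capita growth rate rather than the profile, which removes the need for an upper solution. The explicit bounds come from logistic, Gompertz and hypergeometric profiles, and from the fronts of local KPP equations.

Section 2 proves Theorem \ref{T1}. Theorems \ref{T2}, \ref{T3} and the corollaries are proved in Section 3.

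\section{Monotone wavefronts: the criterion}

We fix $c\geq2$ and write $N=N_c$, $\I=\I_c$, $L\psi=\psi''-c\psi'$. Since $1/G_\gamma(v)=1+(1+\gamma)v/(1-v)$, for $\psi\in\mathcal P$ we have, pointwise,
\begin{equation}\label{eqv}
Q[\psi]\leq1+\gamma\iff b[\psi]\geq G_\gamma(N*\psi).
\end{equation}
The same is true with both inequalities reversed.

\subsection{Three auxiliary results}

Let $\mathcal B$ be the set of measurable functions $b:\R\to[0,1]$ that are integrable on $\R_+$.

\begin{lemma}\label{L1}
For each $b\in\mathcal B$, the equation $L\psi+b\psi=0$ has a unique positive nondecreasing solution $\psi_b$ with $\psi_b(+\infty)=1$. Furthermore:

{\rm(a)} $\psi_b'\leq z_1\psi_b$. If $b\leq\tilde b$, then $\psi_b/\psi_{\tilde b}$ is nonincreasing, so that $\psi_b\geq\psi_{\tilde b}$.

{\rm(b)} If $\psi\in\mathcal P$ and a measurable $b$ satisfies $0\leq b\leq\min\{1,b[\psi]\}$, then $b\in\mathcal B$ and $\psi\leq\psi_b$.

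{\rm(c)} If $b_n\downarrow b$ pointwise in $\mathcal B$, then $\psi_{b_n}\to\psi_b$ pointwise.

{\rm(d)} If $b\not\equiv0$ is nonincreasing, then $\psi_b(-\infty)=0$. If $b(t)\leq e^{-\mu t}$ on $\R$ with $\mu>0$, then $1-\psi_b(t)\leq e^{-\mu t}/(\mu^2+c\mu)$ on $\R$.
\end{lemma}

\begin{proof}
The Wronskian of two such solutions has the form $Ce^{ct}$ and is integrable on $\R_+$. Hence it vanishes, which gives uniqueness. Next, set
$$
p_0=0,\qquad p_{n+1}(t)=\int_t^{+\infty}e^{c(t-s)}\big(b(s)+p_n^2(s)\big)ds .
$$
This sequence increases. Since $1+z_1^2=cz_1$ and $z_1+z_2=c$, induction gives $p_n\leq z_1$ and $\int_t^{+\infty}p_n\leq z_2^{-1}\int_t^{+\infty}b$. The limit $p_b$ solves $p'=cp-p^2-b$. Thus $\psi_b(t)=\exp(-\int_t^{+\infty}p_b)$ is the required solution. As $p_b$ is monotone in $b$, (a) follows.

In (b), the function $p=\psi'/\psi\geq0$ satisfies $(e^{-ct}p)'=-e^{-ct}(b[\psi]+p^2)$. Therefore
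$$p(t)\geq\int_t^{+\infty}e^{c(t-s)}(b+p^2)\,ds .$$
Since $p$ is integrable on $\R_+$, so is $b$. By induction $p_n\leq p$, and hence $\psi\leq\psi_b$.

In (c), the functions $p_{b_n}$ decrease to some $p$. By dominated convergence, $p'=cp-p^2-b$ and $\psi_{b_n}(t)\to\exp(-\int_t^{+\infty}p)$. This limit is $\psi_b$ by uniqueness.

The first claim of (d) holds because $p_b\geq p_1$ is bounded away from zero near $-\infty$. The second follows by integrating
$$\psi_b'(t)=\int_t^{+\infty}e^{c(t-s)}b\psi_b\,ds\leq \frac{e^{-\mu t}}{c+\mu}.\qquad\qed$$
\end{proof}

For $b\in\mathcal B$, define
$$\T_\gamma b=G_\gamma(N*\psi_b).$$
This is a nonincreasing function of $t$ with values in $[0,1]$. It is nondecreasing with respect to $b$ and nonincreasing with respect to $\gamma$. By Lemma \ref{L1}, $\psi=\psi_{b[\psi]}$ whenever $\psi\in\mathcal P$ and $b[\psi]\leq1$. In particular, a monotone wavefront $\phi$ belongs to $\mathcal P$ and satisfies $\phi=\psi_{b[\phi]}$, $b[\phi]=\T_\gamma b[\phi]$ and $Q[\phi]\equiv1+\gamma$.

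\begin{lemma}\label{L2}
Let $\gamma>0$. Each of the following conditions implies that (\ref{f1}) has a monotone solution:

{\rm(a)} there are $\gamma_n\to\gamma$ and nonincreasing $b_n\in\mathcal B$, $b_n\not\equiv0$, such that $\sup_\R|b_n-\T_{\gamma_n}b_n|\to0$;

{\rm(b)} $\T_\gamma b\leq b$ for some nonincreasing $b\in\mathcal B$, $b\not\equiv0$;

{\rm(c)} $Q[\psi]\leq1+\gamma$ a.e.\ for some $\psi\in\mathcal P$.
\end{lemma}

\begin{proof}
(a) Let $\phi_n$ be the translate of $\psi_{b_n}$ with $\phi_n(0)=1/2$. The first and second derivatives of $\phi_n$ are uniformly bounded. So a subsequence converges in $C^1_{\rm loc}$ to a nondecreasing function $\phi$ with $\phi(0)=1/2$ and $\phi'\leq z_1\phi$. In particular, $\phi>0$. By dominated convergence, $\phi$ solves the equation in (\ref{f1}). Since $\phi'-c\phi$ is bounded, both limits $\ell=\phi(\pm\infty)$ satisfy $\ell G_\gamma(\ell)=0$. Hence $\phi(-\infty)=0$ and $\phi(+\infty)=1$.

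(b) Choose $t_0$ with $b(t_0)>0$. For $0<\epsilon\leq b(t_0)$, put
$$b_0=b,\qquad b_{n+1}=\max\{\T_\gamma b_n,\ \epsilon\mathbf 1_{(-\infty,t_0]}\}.$$
Then $b_1\leq b_0$, so the sequence decreases to a nonincreasing function $b^\epsilon\in\mathcal B$. By Lemma \ref{L1}(c), $b^\epsilon=\max\{\T_\gamma b^\epsilon,\epsilon\mathbf 1_{(-\infty,t_0]}\}$. Thus $b^\epsilon\not\equiv0$ and $0\leq b^\epsilon-\T_\gamma b^\epsilon\leq\epsilon$. Now let $\epsilon\to0$ and apply (a).

(c) The function $b=G_\gamma(N*\psi)$ is positive and nonincreasing. By (\ref{eqv}) and Lemma \ref{L1}(b), $b\in\mathcal B$ and $\psi\leq\psi_b$. Hence $\T_\gamma b\leq b$, and (b) applies. \qed
\end{proof}

\begin{lemma}\label{L3}
Let $\phi$ be a monotone solution of (\ref{f1}). Suppose that $b\in\mathcal B$, $\psi_b(-\infty)=0$ and $b\leq\T_\gamma b$ a.e. Then there is no $\nu>r(\phi)$ such that $1-\psi_b(t)=O(e^{-\nu t})$ as $t\to+\infty$.
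\end{lemma}

\begin{proof}
Suppose that such a $\nu$ exists, and write $\psi=\psi_b$. For every fixed $s$, we then have $\psi(t+s)>\phi(t)$ for all large $t$.

By Lemma \ref{L1}(a), $e^{-z_1t}\psi$ is nonincreasing. If $c=2$, it is also convex, because $(e^{-t}\psi)''=e^{-t}(1-b)\psi\geq0$, and it is not constant. In both cases $\psi(t)\geq C|t|^je^{z_1t}$ near $-\infty$, with $C>0$ and with $j$ as in Proposition \ref{PRO}. Therefore $\psi(\cdot+s)\geq\phi$ on $\R$ for all large $s$. Since $\psi(-\infty)=0$, there is a least such $s$. After a translation, we may assume that it is $0$.

Now $b\leq G_\gamma(N*\psi)\leq G_\gamma(N*\phi)=b[\phi]$, so $\psi/\phi$ is nonincreasing by Lemma \ref{L1}(a). Choose $T$ such that $\psi(t-1)>\phi(t)$ for $t\geq T$. Then $\kappa:=\psi(T)/\phi(T)>1$. Take $\eta\in(0,1)$ with $\kappa e^{-z_1\eta}\geq1$. For $t\leq T$,
$$
\psi(t-\eta)\geq e^{-z_1\eta}\psi(t)\geq\kappa e^{-z_1\eta}\phi(t)\geq\phi(t).
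$$
For $t\geq T$, we have $\psi(t-\eta)\geq\psi(t-1)>\phi(t)$. This contradicts the minimality of $s=0$. \qed
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\noindent\underline{Finiteness of $\gamma_*$.} Set $\bar b(t)=\min\{1,e^{-\mu_*t}\}$ and $\bar\psi=\psi_{\bar b}\in\mathcal P$. By Lemma \ref{L1}(d),
\begin{equation}\label{bar}
1-(N*\bar\psi)(t)\leq(1+\gamma_L)e^{-\mu_*t},\quad t\in\R .
\end{equation}
Hence $Q[\bar\psi]=0$ for $t<0$, and $Q[\bar\psi]\leq(1+\gamma_L)/(N*\bar\psi)(0)$ for $t>0$. So $\gamma_*<+\infty$. Also $\gamma_*\geq-1$, since Lemma \ref{L1}(b) shows that $b[\psi]\geq1$ cannot hold a.e.

\medskip
\noindent\underline{Equivalence of (i) and (ii).} A monotone front has $Q[\phi]\equiv1+\gamma$, so (i) implies (ii). If $\gamma>\gamma_*$, a front exists by Lemma \ref{L2}(c). If $\gamma=\gamma_*>0$, apply Lemma \ref{L2}(a) to $b_n=b[\phi_n]$, where $\phi_n$ are fronts for $\gamma_n\downarrow\gamma_*$.

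\medskip
\noindent\underline{Decay rate for $\gamma>\gamma_*$.} Choose $\gamma'$ with $\max\{0,\gamma_*\}<\gamma'<\gamma$. Let $\phi$ and $\varphi$ be the fronts for $\gamma$ and $\gamma'$. Then $r(\varphi)\leq\mu_2(\gamma')<\mu_2(\gamma)$ and $b[\phi]\leq\T_{\gamma'}b[\phi]$. Lemma \ref{L3}, applied to $\varphi$ and $b=b[\phi]$, excludes $r(\phi)=\mu_2(\gamma)$. Since $\gamma>\gamma'\geq\gamma_L$, we obtain
\begin{equation}\label{slow}
r(\phi)=\mu_1<\mu_* .
\end{equation}

\medskip
\noindent\underline{Decay rate for $\gamma=\gamma_*>0$.} If $\gamma_*=\gamma_L$, then $\mu_1=\mu_2$ and there is nothing to prove. Otherwise, choose an increasing sequence $\gamma_n\to\gamma_*$ with $\max\{0,\gamma_L\}<\gamma_n<\gamma_*$, and put
$$
b_0=\bar b,\qquad b_{n+1}=\min\{\bar b,\ \T_{\gamma_n}b_n\}.
$$
The functions $b_n$ are positive and nonincreasing, and $b_{n+1}\leq b_n$. By (\ref{bar}), there is $T>0$ such that, for all $n$ and all $t\geq T$,
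$$
\T_{\gamma_n}b_n\leq\T_{\gamma_0}\bar b\leq\frac{(1+\gamma_L)e^{-\mu_*t}}{1+\gamma_0(N*\bar\psi)(t)}\leq\bar b(t).
$$
The inequality $\T_{\gamma_n}b_n\leq\bar b$ is trivial for $t\leq0$. If it held on all of $\R$, we would have $\T_{\gamma_n}b_n=b_{n+1}\leq b_n$. Lemma \ref{L2}(b) would then give a front for $\gamma_n<\gamma_*$, which is impossible. So it fails at some $t_n\in(0,T)$, and
$$b_{n+1}(0)\geq b_{n+1}(t_n)=\bar b(t_n)\geq e^{-\mu_*T}.$$
Consequently, $b=\lim b_n$ is nonincreasing, $b\not\equiv0$ and $b\leq\bar b$. By Lemma \ref{L1}(c),(d), we have $b\leq\T_{\gamma_*}b$, $\psi_b(-\infty)=0$ and $1-\psi_b=O(e^{-\mu_*t})$. Lemma \ref{L3} shows that the front for $\gamma_*$ has $r(\phi)\geq\mu_*$. Hence $r(\phi)=\mu_2>\mu_*$.

\medskip
\noindent\underline{Equivalence of (ii) and (iii).} Assume (ii). Then $\gamma\geq\gamma_L$ by Proposition \ref{PRO}. Suppose that some $\psi\in\mathcal P$ satisfies $1-\psi=O(e^{-\mu_*t})$ and $Q[\psi]\geq1+\gamma'$ a.e., with $\gamma'>\gamma$. By the reversed form of (\ref{eqv}), $b[\psi]\leq G_{\gamma'}(N*\psi)\leq1$. Thus $b[\psi]\leq\T_{\gamma'}b[\psi]$. But the front for $\gamma'$ satisfies (\ref{slow}), in contradiction with Lemma \ref{L3}.

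Conversely, let $\gamma_L\leq\gamma<\gamma_*$. The front $\phi$ for $\gamma_*$ has $r(\phi)>\mu_*$ and $Q[\phi]\equiv1+\gamma_*>1+\gamma$. So (iii) fails. \qed

\section{Monotone wavefronts: the explicit conditions}

\subsection{Sufficiency conditions for general kernels}

Here we prove parts (A) and (C) of Theorem \ref{T2}. Put $w=\mu^2+c\mu$ and $E=e^{-\mu t}$, so that $N*E\leq(1+\gamma)wE$. We will take $\Psi=1/(1+E)$ or $\Psi=e^{-E}$. In both cases $p=\Psi'/\Psi$ is decreasing and $p(+\infty)=0$.

If $p<z_1$ on $\R$, let $\psi=\Psi$. Otherwise, let $p(\zeta)=z_1$ and define $\psi$ by replacing $\Psi$ on $(-\infty,\zeta]$ with $\Psi(\zeta)e^{z_1(t-\zeta)}$. Then $\psi\in C^1$, $\psi\geq\Psi$, and $b[\psi]=1$ for $t<\zeta$. By (\ref{eqv}) and Lemma \ref{L2}(c), it suffices to check that
\begin{equation}\label{chk}
cp-p^2-p'\geq G_\gamma(N*\Psi)\quad\mbox{wherever }p\leq z_1 .
\end{equation}

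\medskip
\noindent\underline{Case $\mu\geq z_1$.} Take $\Psi=1/(1+E)$ and set $\theta=1-\Psi$. Then $p=\mu\theta$, and the left-hand side of (\ref{chk}) is $\theta(w-2\mu^2\theta)$. By Jensen's inequality, $N*\Psi\geq1/(1+(1+\gamma)wE)$. Hence
$$
G_\gamma(N*\Psi)\leq\frac{wE}{1+wE}=\frac{w\theta}{1+(w-1)\theta}.
$$
Therefore (\ref{chk}) follows from the inequality $(w-1)(w-2\mu^2\theta)\geq2\mu^2$. To verify it for $\mu\theta\leq z_1$, note that $z_1z_2=1$ and
$$
w-1=2z_1\mu+(\mu-z_1)(\mu+z_2)\geq2z_1\mu,\qquad w-2\mu^2\theta\geq\mu(\mu+c-2z_1)\geq\mu z_2 .
$$

\medskip
\noindent\underline{Case $(1-\gamma)(c+\mu)^2\geq2$.} Take $\Psi=e^{-E}$, and set $X=wE=(c+\mu)p$ and $a=(c+\mu)^{-2}<1/4$. The left-hand side of (\ref{chk}) is $q(X)=X-aX^2$. Since $2z_1\leq c$, we have $q'=\sqrt{1-4aq}>0$ on the range where $p\leq z_1$. By Jensen's inequality, the right-hand side is at most $F(X):=G_\gamma(e^{-(1+\gamma)X})\in[0,1)$. This function satisfies
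\begin{equation}\label{F}
F'=(1-F)(1+\gamma F),\qquad F(0)=0 .
\end{equation}
Let $\sigma=\max\{\gamma,1/2\}<1$. Then $4a\leq2(1-\sigma)$ and
$$
(F')^2\leq(1-F)^2(1+\sigma F)^2=1-2(1-\sigma)F-F^2\big[2\sigma-(1-\sigma+\sigma F)^2\big]\leq1-4aF .
$$
Consequently,
$$\int_0^{F(X)}\frac{ds}{\sqrt{1-4as}}\leq X=\int_0^{q(X)}\frac{ds}{\sqrt{1-4as}}.$$
So $F\leq q$, and (A) is proved.

\medskip
In (C), necessity is part of Proposition \ref{PRO}. Let $\gamma\geq\gamma_L$. If $\mu_*\geq z_1$, use (A) with $\mu=\mu_*$. Now let $\gamma\leq\tilde\gamma:=(7+\sqrt{17})/16$. By Proposition \ref{PRO}(b), we may assume that $\gamma\mu_1(c+\mu_1)>1$. Then $S=c+\mu_1$ satisfies $S(S-2)>1/\tilde\gamma$, that is, $S>\tilde S:=(1+\sqrt{17})/2$. Since $(1-\tilde\gamma)\tilde S^2=2$, part (A) applies with $\mu=\mu_1$. \qed

\subsection{Necessity of condition (\ref{nec})}

We may assume that $\lambda<z_2$ and $\I(\lambda)<+\infty$, since otherwise (\ref{nec}) is trivial. By Theorem \ref{T1} and continuity in $\gamma$, it is enough to consider $\gamma>\gamma_*$. Then the front satisfies $r(\phi)<\mu_*\leq\lambda$ by (\ref{slow}). Together with the estimate at $-\infty$ in Proposition \ref{PRO}, this gives
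$$
A:=\sup_{t\in\R}\frac{e^{-\lambda t}\phi(t)}{1-\phi(t)}\in(0,+\infty).
$$
The function $x/(1+x)$ is concave. Hence, by Jensen's inequality,
$$\frac{N*\phi}{1-N*\phi}\leq A\,\I(\lambda)e^{\lambda t}.$$
It follows that
$$
b[\phi]\geq b:=\frac{E}{1+E},\qquad\mbox{where}\quad E=\frac{e^{-\lambda t}}{(1+\gamma)A\,\I(\lambda)},
$$
and so $\phi\leq\psi_b$.

We can compute $\psi_b$. Put $\alpha=z_1/\lambda\geq1$, $\beta=z_2/\lambda>1$ and $\vartheta=E\,d/dE$. The equation $L\psi+b\psi=0$ becomes the hypergeometric equation
$$
\vartheta(\vartheta+\alpha+\beta)\psi+E(\vartheta+\alpha)(\vartheta+\beta)\psi=0 .
$$
By Euler's integral formula \cite[Section 2.1.3]{Er}, it has the solution
$$
{}_2F_1(\alpha,\beta;1+\alpha+\beta;-E)=\int_0^1(1+sE)^{-\alpha}\omega(ds),
$$
where $\omega$ is the probability measure with density proportional to $s^{\beta-1}(1-s)^\alpha$. This solution is positive, increases in $t$ and tends to $1$ at $+\infty$. So it equals $\psi_b$. Using $(1+sE)^\alpha\geq1+\alpha sE$ and the concavity of $x/(1+x)$ once more, we find that
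$$
\frac{\phi}{1-\phi}\leq\frac{\psi_b}{1-\psi_b}\leq\int_0^1\frac{\omega(ds)}{\alpha sE}=\frac{\alpha+\beta}{\alpha(\beta-1)E}=\frac{c\lambda}{1-z_1\lambda}\,(1+\gamma)A\,\I(\lambda)e^{\lambda t}.
$$
Multiplying by $e^{-\lambda t}$, taking the supremum and dividing by $A$, we obtain (\ref{nec}). This completes the proof of Theorem \ref{T2}. \qed

\subsection{Proof of Theorem \ref{T3}}

For the second kernel in (\ref{K}),
$$
N*\psi=\int_0^{+\infty}P_s\psi\;g(ds),\qquad (P_s\psi)(t)=\int_\R\frac{e^{-y^2/4s}}{\sqrt{4\pi s}}\,\psi(t-cs-y)\,dy .
$$
The operators $P_s$ form a semigroup of averaging operators, and $\partial_sP_s\psi=P_sL\psi$ for $\psi\in C^2$ bounded together with $\psi'$ and $\psi''$.

We use the classical KPP theorem \cite{AW}. Let $f\in C^1[0,1]$ satisfy $f(0)=f(1)=0$, $f'(0)=1$ and $0<f(u)\leq u$ on $(0,1)$. Then, for each $c\geq2$, the equation $L\psi+f(\psi)=0$ has a solution $\psi\in\mathcal P$ with bounded first and second derivatives. By (\ref{eqv}) and Lemma \ref{L2}(c), it suffices to choose $f$ so that
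\begin{equation}\label{goal}
G_\gamma(N*\psi)\leq f(\psi)/\psi .
\end{equation}
Fix $t$ and put $U(s)=(P_s\psi)(t)$. If $h\geq f$ is concave, then Jensen's inequality gives
\begin{equation}\label{jen}
U'(s)=-(P_sf(\psi))(t)\geq-h(U(s)),\qquad U(0)=\psi(t).
\end{equation}

\noindent\underline{Case (a).} Take $f(u)=uG_\gamma(u^{(1+\gamma)w})$. Since $\gamma\leq1$, (\ref{F}) gives $F(X)\leq X$. Thus $f(u)\leq h(u):=-wu\ln u$. By (\ref{jen}), $U(s)\geq\exp(e^{ws}\ln\psi(t))$. Averaging in $s$ and using Jensen's inequality, we get $N*\psi\geq\psi^{\hat g(w)}\geq\psi^{(1+\gamma)w}$. This yields (\ref{goal}).

\medskip
In the other two cases, take
$$
f(u)=\frac{wu(1-u)}{u+w(1-u)}\qquad\mbox{and set}\quad W=\frac{1-\psi}{\psi}.
$$
Then $f(\psi)/\psi=wW/(1+wW)$. Since $\hat g(w)\leq(1+\gamma)w$, inequality (\ref{goal}) follows from
\begin{equation}\label{mob}
N*\psi\geq\frac1{1+\hat g(w)W}.
\end{equation}

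\noindent\underline{Case (b).} Here $f(u)\leq h(u):=wu(1-u)$. By (\ref{jen}), $U(s)\geq1/(1+W(t)e^{ws})$. Averaging in $s$ gives (\ref{mob}), by the convexity of $1/(1+x)$.

\medskip
\noindent\underline{Case (c).} Put $\rho=(1-w\tau/n)^{-1}>1$. Then $\hat g(w)=\rho^n$, and the assumption on $w$ means that $w\rho\geq1$. For $k=0,\dots,n$, let
$$v_k=\frac1{1+\rho^kW}=H_k(\psi),\qquad H_k(u)=\frac{u}{u+\rho^k(1-u)}.$$
Each $H_k$ is convex, and $u(1-u)H_k'=H_k(1-H_k)$. Hence
$$
-Lv_k\leq H_k'(\psi)f(\psi)=\frac{w(1+W)}{1+wW}\,v_k(1-v_k).
$$
For $k\geq1$, we also have
$$
\frac{1+W}{1+wW}\leq\frac{1+W}{1+W/\rho}\leq\frac{1+\rho^kW}{1+\rho^{k-1}W}=\frac{v_{k-1}}{v_k}.
$$
Since $w\tau/n=1-1/\rho$, these inequalities give
$$
-\frac\tau nLv_k\leq\Big(1-\frac1\rho\Big)v_{k-1}(1-v_k)=v_{k-1}-v_k .
$$
The operator $R=(n/\tau)\int_0^{+\infty}e^{-ns/\tau}P_s\,ds$ preserves order and satisfies $R(v_k-(\tau/n)Lv_k)=v_k$. Thus $v_k\leq Rv_{k-1}$. Finally, $N*\psi=R^nv_0\geq v_n$, which is (\ref{mob}). \qed

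\subsection{Proofs of Corollaries \ref{C1} and \ref{C2}}

Note that $\tau\leq\tau_*(\gamma)$ means $e\tau\leq1+\gamma$ if $\tau\leq1$, and $e^\tau\leq1+\gamma$ if $\tau\geq1$. Also, $z_1^2+cz_1=1+2z_1^2>1$.

\medskip
\noindent\underline{Corollary \ref{C1}.} Here $\hat g(w)=e^{w\tau}$, so $1+\gamma_L=e\tau$ and $\mu_*^2+c\mu_*=1/\tau$. If $\tau\leq1$, apply Theorem \ref{T3}(b) with $w=1/\tau$. Together with Proposition \ref{PRO}, it shows that a front with any given speed $c\geq2$ exists if and only if $e\tau\leq1+\gamma$. This settles the case $\gamma\leq e-1$, where $\tau>1$ violates the linear condition.

If $\tau\geq1$, then $\gamma_*\geq\gamma_L>0$, $\mu_*<z_1$ and $\I(z_1)=e^{-\tau}$. Now (\ref{two}) follows from (\ref{nec}) with $\lambda=z_1$ and from Theorem \ref{T3}(b) with $w=1$. Therefore $\sup_c\gamma_*(c)=e^\tau-1$, which gives the stated criterion. The last assertion holds because $\ln(1+\gamma)<(1+\gamma)/e$ for $\gamma>e-1$. \qed

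\medskip
\noindent\underline{Corollary \ref{C2}.} With $m=c\mu$ and $m_1=cz_1=1+z_1^2$, we have
$$
\Lambda(\mu)=\frac{e^{m\tau}}{m+m^2/c^2},\qquad\Lambda(z_1)=\frac{e^{m_1\tau}}{2m_1-1},\qquad c\mu_*\tau=1+\frac{\mu_*}{\mu_*+c}<2 .
$$
If $\tau\geq1$, then $\gamma_L>0$. Also $m_1\tau\geq1+z_1^2>1+z_1/(z_1+c)$, so that $\Lambda'(z_1)>0$ and $\mu_*<z_1$. Inequality (\ref{nec}) with $\lambda=m/c$ reads
\begin{equation}\label{necl}
1+\gamma\geq\Big(\frac1m+\frac1{m_1}-1\Big)e^{m\tau},\qquad c\mu_*\leq m\leq m_1 .
\end{equation}
Taking $m=m_1$ here and $\mu=z_1$ in Theorem \ref{T2}(A), we obtain (\ref{twol}). Since $m_1\to1$ as $c\to+\infty$, this proves (a) for $\tau\geq1$. For $\tau\leq1$, the non-existence claim in (a) follows from $1+\gamma_L(c)\geq e\tau/(1+2/(c^2\tau))$.

Next, let $\tau\leq\min\{\tau_*(\gamma),\ln3\}$ and $c\geq2$. We check that Theorem \ref{T2}(A) applies.
\begin{itemize}
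\item If $m_1\tau\leq1$, take $m=1/\tau\geq m_1$. Then $\Lambda\leq e\tau\leq1+\gamma$.
\item If $\tau\leq1<m_1\tau$, take $m=m_1$. Since $m_1\tau\in(1,2]$, convexity gives $e^{m_1\tau-1}\leq2m_1\tau-1\leq\tau(2m_1-1)$. So again $\Lambda\leq e\tau\leq1+\gamma$.
\item If $1\leq\tau\leq\ln3$, take $m=m_1$. Then $e^{(m_1-1)\tau}\leq3^{m_1-1}\leq2m_1-1$, so $\Lambda\leq e^\tau\leq1+\gamma$.
\end{itemize}
This completes the proof of (a). It also proves (b), since $\tau_*(\gamma)\leq\ln3$ for $\gamma\leq2$.

Finally, let $\tau\geq4$, so that $c\mu_*<1/2$. In view of (a), it remains to show that the existence of a monotone front forces $1+\gamma>e^\tau$. If $m_1\leq3/2$, take $m=m_1$ in (\ref{necl}) and use the convexity estimate
$$\ln\frac{m_1}{2-m_1}\leq2(m_1-1)\ln3<(m_1-1)\tau .$$
If $m_1>3/2$, take $m=3/2$, which gives $1+\gamma\geq e^{3\tau/2}/6\geq(e^2/6)e^\tau>e^\tau$. This proves (c). \qed

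\end{document}
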